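\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{On inscribed dodecagons, circle maps and large equilateral triangles in Minkowski planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

A compact convex set $K\subset \R^2$ with the origin in its interior determines a way of measuring lengths:
$$
\|v\|=\min\{\lambda\geq 0 : v\in \lambda K\}.
$$
The plane is then called a Minkowski plane, and $K$ is its {\it unit disc}. If $K$ is {\it symmetric}, that is, $K=-K$, one has a normed plane; see \cite{MSW,Sw} for surveys. In general, the length $|ab|=\|b-a\|$ of a segment depends on its orientation. The {\it sides} of a triple of points $abc$ are the numbers $|ab|,|bc|,|ca|$. The triple is {\it equilateral} if its sides are equal and positive, it is {\it inscribed} if its points lie on $\partial K$, and it is a {\it triangle} if they are not collinear.

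An equilateral triangle inscribed in the Euclidean unit circle has side $\sqrt 3$. Inscribed equilateral polygons exist in every normed plane (see \cite{NE} for a recent treatment), but their size depends on the norm and on the position of the polygon. How large an inscribed equilateral triangle is one sure to find?

For symmetric discs this is a packing problem. Let $\alpha(K)$ be the greatest number such that $K$ contains three points with mutual distances at least $\alpha(K)$. A translate $K+v$ lies in $tK$ exactly when $\|v\|\leq t-1$, so the smallest homothet $tK$ that holds three non-overlapping translates of $K$ has
\begin{equation} \label{pack}
t=1+\frac{2}{\alpha(K)}.
\end{equation}
Doyle, Lagarias and Randall \cite{DLR} studied such self-packing radii in 1992. They identified $\alpha(K)$ with the side of the largest inscribed equilateral triangle, and they found most of the extreme values of the self-packing radii for up to seven translates. The worst case for three translates was left open. According to a conjecture of Doyle, Lagarias and Randall and of Lassak \cite{Las}, it is the regular octagon, that is,
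$$
\alpha(K)\geq \rho,\qquad {\rm where}\quad \rho=1+\frac{1}{\sqrt 2}=1.707\dots
$$
Weaker lower bounds are due to Bezdek, Fodor and Talata \cite{BFT}, who used inscribed affinely regular polygons, and to L\'angi \cite{Lan}.

For arbitrary unit discs, the question was taken up by Fabi\'nska and Lassak \cite{FL} in 2004. They proved that there is always an inscribed equilateral triangle with side at least $5/4$, conjectured that $5/4$ can be replaced by $3/2$, and showed that no larger constant is possible.

\begin{example} \label{sharp}
{\rm
Here is a quick verification that neither conjectured constant can be increased.

Let $O$ be the regular octagon with inradius 1. Then $\|v\|$ is the maximum of $n\cdot v$ over the eight outer unit normals $n$. Suppose that $a_1,a_2,a_3\in O$ have mutual distances greater than $\rho$, and choose normals with $n_i\cdot (a_{i+1}-a_i)>\rho$, the indices being taken mod 3. Adding two consecutive inequalities gives
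$$
(n_i-n_{i+1})\cdot a_{i+1}>2\rho-2=\sqrt 2.
$$
If two normals $n,n'$ make an angle of $0^{\circ}$, $45^{\circ}$ or $90^{\circ}$, then the maximum of $(n-n')\cdot a$ over $a\in O$ equals $0$, $2\sqrt 2-2$ or $\sqrt 2$, respectively. Hence every two of $n_1,n_2,n_3$ make an angle of at least $135^{\circ}$, which is impossible. Thus $\alpha(O)\leq \rho$.

Now let $K$ be the square $[-2,1]^2$, so that $\|(x,y)\|=\max\{x,y,-x/2,-y/2\}$. A segment in $K$ is longer than $3/2$ only if some coordinate increases along it by more than $3/2$. If this happened on all three sides of a triple, the same coordinate would serve for two of them, and it would vary on $K$ by more than 3. So every triple in $K$ has a side that does not exceed $3/2$.
}
\end{example}

In this paper we prove both conjectures. We also show that affine images of $O$ are the only symmetric discs with $\alpha(K)=\rho$.

In the symmetric case, the main step is to choose good coordinates. The boundary of $K$ carries a one-parameter family of inscribed affinely regular hexagons. In Section \ref{hex} we consider the configuration space of pairs of such hexagons, and we follow a path in this space that returns to the initial pair with the vertices cyclically renamed. Somewhere on this path the two hexagons have common axes of symmetry, and their vertices become
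$$
(\pm 1,0),\quad (0,\pm 1),\quad (\pm 1/2,\pm h),\quad (\pm k,\pm 1/2)\qquad {\rm with}\quad hk\leq 3/4
$$
(see Theorem \ref{dodec}). This inscribed dodecagon contains all the information that we need about $K$. In Section \ref{sym} we write down a triangle with side $\rho$ in its convex hull and examine the case of equality (see Theorem \ref{octagon}).

For an arbitrary unit disc, an elementary argument gives a triple whose sides are at least $3/2$. The difficulty is to make the sides equal without making them shorter than $3/2$. This is done in Section \ref{closing}, by way of a circle map that need not be monotone and a count of winding numbers mod 3. The conjecture of Fabi\'nska and Lassak is deduced in Section \ref{gen} (see Theorem \ref{gauge}).

A third problem of this kind, also due to Lassak, is not resolved here: {\it does every plane convex body $C$ contain three points whose mutual distances, in the norm with unit disc $(C-C)/2$, are at least $(1+\sqrt 5)/2$?} The expected extremal body is the regular pentagon.

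\section{Pairs of inscribed affinely regular hexagons} \label{hex}

We write $[u,v]$ for the determinant of two vectors. The point of $\partial K$ with polar angle $t$ is denoted by $\gamma(t)$, and
$$
d(s,t)=\|\gamma(t)-\gamma(s)\|.
$$
A unit disc is {\it strictly convex} if its boundary contains no segments; then the triangle inequality is strict for linearly independent vectors. Adding a small multiple of the Euclidean norm to $\|\cdot\|$, one approximates any unit disc by strictly convex ones, and these are symmetric if the given disc is.

We start with a version of the classical monotonicity lemma, cf.\ \cite{MSW}. Its usual proof does not need symmetry.

\begin{lemma} \label{mono}
If $K$ is strictly convex, then the function $t\mapsto d(s,t)$ strictly increases on $[s,s+\pi]$.
\end{lemma}

\proof Let $s<t<t'\leq s+\pi$, and set $a=\gamma(s)$, $b=\gamma(t)$, $c=\gamma(t')$. The segments $0b$ and $ac$ meet at an interior point $p$ of $K$, possibly the origin. Since $a$ is not on the line $0b$, the vectors $p-a$ and $b-p$ are linearly independent. Therefore
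$$
|ab|+|0c|<|ap|+|pb|+|0p|+|pc|=|ac|+|0b|.
$$
It remains to note that $|0b|=|0c|=1$.
\proofend

For a strictly convex $K$ and $\lambda>0$, we may now define $g_\lambda(s)$ as the unique $t\in (s,s+\pi]$ such that
\begin{equation} \label{defg}
d(s,t)=\min\{\lambda,\ d(s,s+\pi)\}.
\end{equation}
By uniqueness and compactness, $g_\lambda(s)$ is continuous in $(\lambda,s)$. Also, $g_\lambda(s+2\pi)=g_\lambda(s)+2\pi$.

Assume, until Theorem \ref{dodec}, that $K$ is symmetric and strictly convex. Then $d(s,s+\pi)=2$. Let $f:\partial K\to \partial K$ be the map induced by $g_1$. In other words, $f(u)$ is the only $w\in\partial K$ with $[u,w]>0$ and $\|w-u\|=1$. The orbits of $f$ are the well-known inscribed affinely regular hexagons.

\begin{lemma} \label{six}
One has $f^3(u)=-u$ and $u+f^2(u)+f^4(u)=0$. There is a counterclockwise parameterization $\Gamma:\R/2\pi\Z\to\partial K$ such that $f(\Gamma(t))=\Gamma(t+\pi/3)$.
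\end{lemma}

\proof The point $w=f(u)-u$ lies on $\partial K$ and satisfies $[f(u),w]>0$ and $\|w-f(u)\|=1$. Hence $f^2(u)=f(u)-u$, and both identities follow. In particular, $f$ is a homeomorphism. It has no fixed points, so it preserves orientation, and the points $u,f(u),\dots,f^5(u)$ go once around $\partial K$. Let $\Gamma$ take $[0,\pi/3]$ homeomorphically onto the arc from some $u$ to $f(u)$, and extend it by the required relation.
\proofend

Our configuration space is the closed annulus
$$
{\cal A}=\{(u,v)=(\Gamma(s),\Gamma(s+\theta)) :\ s\in\R/2\pi\Z,\ \ 0\leq\theta\leq\pi\}.
$$
In its interior, $[u,v]>0$. The map $\sigma(u,v)=(f^2(u),f^2(v))$ is the rotation $s\mapsto s+2\pi/3$ of this annulus. Given $(u,v)\in{\cal A}$, set
$$
(u_1,u_2,u_3)=(u,f^2(u),f^4(u)),\quad (v_1,v_2,v_3)=(v,f^2(v),f^4(v)),
$$
and let $m_{ij}=[u_i,v_j]$. By Lemma \ref{six}, each row and each column of the matrix $(m_{ij})$ adds up to zero. Comparing the $i$th row with the $i$th column, we find that
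$$
m_{12}-m_{21}=m_{23}-m_{32}=m_{31}-m_{13}.
$$
Call this common value $S$. The function $S$ is $\sigma$-invariant, and it vanishes exactly when the matrix is symmetric.

\begin{lemma} \label{tie}
There is an interior point of ${\cal A}$ at which $S=0$ and $m_{12}=m_{31}\leq m_{23}$.
\end{lemma}

\proof On the boundary circle $v=u$ one has $S=2[u_1,u_2]>0$, and on the boundary circle $v=-u$ one has $S=-2[u_1,u_2]<0$. Let $\eps>0$ be smaller than the minimum of $|S|$ on these circles.

Regard $S$ as a function on the quotient annulus ${\cal A}/\sigma$. Approximate it within $\eps$ by a function, smooth in $(s,\theta)$, for which 0 is a regular value. The zero set of the new function consists of finitely many disjoint simple closed curves, and it separates the two boundary circles. Disjoint contractible curves cannot do this, so one of the curves goes once around the quotient annulus. It lifts to a path in ${\cal A}$ from some point $p$ to $\sigma(p)$, and $|S|\leq\eps$ along this path.

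Watch the three numbers $m_{12},m_{23},m_{31}$ along the path. If the smallest of them were unique at every moment, it would always occupy the same place in this list. That is impossible, because the list at $\sigma(p)$ is a cyclic shift of the list at $p$. So at some point two of the numbers are equal and do not exceed the third. Applying a power of $\sigma$, we obtain a point where $|S|\leq \eps$ and $m_{12}=m_{31}\leq m_{23}$.

Take a limit point as $\eps\to 0$. There $S=0$, so this point is not on the boundary.
\proofend

\begin{theorem} \label{dodec}
For every symmetric unit disc $K$, there exist linear coordinates in the plane and numbers $h,k$ with
$$
1/2\leq h\leq k,\qquad hk\leq 3/4,
$$
such that the points $(\pm 1,0)$, $(0,\pm 1)$, $(\pm 1/2,\pm h)$, $(\pm k,\pm 1/2)$, with all choices of signs, lie on $\partial K$.
\end{theorem}

\proof First let $K$ be strictly convex. Take the pair $(u,v)$ from Lemma \ref{tie} as a basis. The matrix $(m_{ij})$ is symmetric, hence $m_{21}=m_{31}$ and $m_{12}=m_{13}$. This means that
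$$
u_2-u_3=2hv,\qquad v_3-v_2=2ku
$$
for some numbers $h$ and $k$. They are positive, because $[u,u_2-u_3]$, $[v,v_2-v_3]$ and $[u,v]$ are. Since $u_2+u_3=-u$ and $v_2+v_3=-v$, we get
$$
u_2=(-1/2,h),\quad u_3=(-1/2,-h),\quad v_2=(-k,-1/2),\quad v_3=(k,-1/2).
$$
Together with $u,v$ and the opposite vectors, these are the twelve required points. Furthermore,
$$
m_{12}=-\frac12\,[u,v],\qquad m_{23}=\left(\frac14-hk\right)[u,v],
$$
so the inequality $m_{12}\leq m_{23}$ says that $hk\leq 3/4$. The triangle inequality gives $1=\|u_2\|\leq 1/2+h$ and $2h=\|u_2-u_3\|\leq 2$. Thus $h\in[1/2,1]$, and likewise $k\in[1/2,1]$. Interchanging the coordinates if necessary, we have $h\leq k$.

For a general $K$, approximate it by strictly convex symmetric discs, and pass to a subsequence along which $u,v,h,k$ converge. In the limit,
$$
\|u\|=\|v\|=\|u/2\pm hv\|=\|ku\pm v/2\|=1.
$$
The vectors $u,v$ are still a basis: otherwise $v=\pm u$ and $|1/2+h|=|1/2-h|=1$, which is absurd.
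\proofend

\begin{remark}
{\rm For the Euclidean disc, $h=k=\sqrt 3/2$ and the dodecagon is regular, so the constant $3/4$ is best possible. For the regular octagon one can take $h=k=3/2-1/\sqrt 2$, with the coordinate axes passing through vertices.}
\end{remark}

\section{Circle maps and closing of equilateral triangles} \label{closing}

In this section we pass from triples with long sides to inscribed equilateral triangles, which we find as 3-periodic orbits of the maps (\ref{defg}). A triangle inscribed counterclockwise is described by the polar angles $t_1<t_2<t_3<t_4=t_1+2\pi$ of its vertices.

The first lemma is a standard observation from the rotation theory of degree one circle maps, cf.\ \cite{ALM}. It does not assume monotonicity.

\begin{lemma} \label{ivt}
Let $g:\R\to\R$ be continuous, with $g(t+2\pi)=g(t)+2\pi$. If $g(t_i)\leq t_{i+1}$ for $i=1,2,3$, then $g^3(s)\leq s+2\pi$ for some $s$. The same is true with all the inequalities reversed.
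\end{lemma}

\proof Since $g(t)\to+\infty$ as $t\to+\infty$, there is $s'\geq t_2$ with $g(s')=t_3$, and then there is $s\geq t_1$ with $g(s)=s'$. Hence $g^3(s)=g(t_3)\leq t_1+2\pi\leq s+2\pi$. For the reversed inequalities, choose $s'\leq t_2$ and $s\leq t_1$.
\proofend

\begin{lemma} \label{slow}
Let a strictly convex unit disc $K$ contain a triple whose sides are at least $\lambda>0$. Then, after a reflection of the plane if necessary, $g_\lambda^3(s)\leq s+2\pi$ for some $s$.
\end{lemma}

\proof The sides $|ab|$ and $|ca|$ are convex functions of the vertex $a$, so each has an affine minorant that agrees with it at the current position of $a$. For any two affine functions on the plane, there is a direction in which neither decreases. Move $a$ in this direction until it reaches $\partial K$, and then do the same with $b$ and $c$. We obtain an inscribed triangle with sides at least $\lambda$, and we may assume it to be oriented counterclockwise.

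If $t_{i+1}-t_i\leq\pi$, then $g_\lambda(t_i)\leq t_{i+1}$ by Lemma \ref{mono}. Otherwise this inequality holds because $g_\lambda(t_i)\leq t_i+\pi$. Now apply Lemma \ref{ivt}.
\proofend

For symmetric discs, this recovers the fact from \cite{DLR} mentioned in Section \ref{intro}.

\begin{proposition} \label{symclose}
Every symmetric unit disc $K$ has an inscribed equilateral triangle with side $\alpha(K)$.
\end{proposition}

\proof Let $K$ be strictly convex, and take $s$ from Lemma \ref{slow} with $\lambda=\alpha(K)$. Since $g_2^3(s)=s+3\pi$, there is $\mu\in[\alpha(K),2]$ with $g_\mu^3(s)=s+2\pi$. This orbit is an inscribed equilateral triangle with side $\mu$, and $\mu=\alpha(K)$ by the definition of $\alpha$.

The general case follows by approximation, since $\alpha$ is continuous in $K$. The limit triple is not collinear, for otherwise one of its sides would be the sum of the other two.
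\proofend

Without symmetry this argument fails, since the truncation in (\ref{defg}) may shorten a side of the periodic orbit. At the value $\lambda=3/2$, however, this cannot happen.

\begin{lemma} \label{origin}
Let $abc$ be an inscribed triple whose sides are at most $3/2$. If the segment $ab$ contains the origin, then $|ab|=3/2$.
\end{lemma}

\proof Write $a=-\kappa b$ with $\kappa>0$. Then $|ab|=1+\kappa$, whereas
$$
1+1/\kappa=|ba|\leq |bc|+|ca|\leq 3.
$$
Hence $\kappa\geq 1/2$.
\proofend

\begin{proposition} \label{genclose}
If a strictly convex unit disc $K$ contains a triple whose sides are at least $3/2$, then it has an inscribed equilateral triangle with side at least $3/2$.
\end{proposition}

\proof Set $g=g_{3/2}$. By Lemma \ref{slow}, we may assume that $g^3(s)\leq s+2\pi$ for some $s$. Suppose that every inscribed equilateral triangle has side less than $3/2$. By Lemma \ref{origin}, no side of such a triangle passes through the origin.

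We first show that one of these triangles surrounds the origin. The argument uses a $\Z_3$-equivariant test map, a common device in problems on inscribed figures, see \cite{Mat}. Let
$$
\Sigma=\{\theta=(\theta_1,\theta_2,\theta_3):\ \theta_i\geq 0,\ \ \theta_1+\theta_2+\theta_3=2\pi\}.
$$
For $t\in\R$ and $\theta\in\Sigma$, put $t_1=t$, $t_{i+1}=t_i+\theta_i$, and
$$
D_i=\max\left\{d(t_i,t_{i+1}),\ \frac{\theta_i-\pi}{\pi}\right\},\qquad F_t(\theta)=\omega D_1+\omega^2D_2+D_3\in\C,
$$
where $\omega$ is a primitive cube root of unity. Then $F_t(\theta)=0$ if and only if $D_1=D_2=D_3$. Note that $D_i=d(t_i,t_{i+1})$ when $\theta_i\leq\pi$, and that $D_i=0$ exactly when $\theta_i=0$.

On $\partial\Sigma$, one of the $\theta_i$ is zero and another is positive. The same is true of the numbers $(1-\tau)D_i+\tau\theta_i$ for $0\leq\tau\leq 1$. So the restriction of $F_t$ to $\partial\Sigma$ is homotopic in $\C\setminus\{0\}$ to that of the affine map $\omega\theta_1+\omega^2\theta_2+\theta_3$, and its winding number about 0 is $\pm1$.

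The three midlines $\theta_i=\pi$ cut $\Sigma$ into the corner triangles $\Sigma_i=\{\theta_i\geq\pi\}$, $i=1,2,3$, and the central triangle $\Sigma_0$. A zero of $F_t$ on a midline would be an inscribed equilateral triangle with a side through the origin, so there are no such zeros for any $t$. Therefore the winding number $w_i$ of $F_t$ along $\partial\Sigma_i$ is defined for $i=0,1,2,3$. By homotopy invariance it does not depend on $t$, and it stays the same if $t$ is replaced by a continuous real function of $\theta$. Now
$$
F_{t+\theta_1}(\theta_2,\theta_3,\theta_1)=\omega^{-1}F_t(\theta_1,\theta_2,\theta_3),
$$
and the cyclic shift of coordinates is a rotation of $\Sigma$ that permutes the corner triangles. Hence $w_1=w_2=w_3$, and
$$
w_0=\pm1-3w_1\neq 0.
$$
Thus $F_t$ has a zero in the interior of $\Sigma_0$. This is an inscribed equilateral triangle with $t_{i+1}-t_i<\pi$ for all $i$.

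The side of this triangle is less than $3/2$, so Lemma \ref{mono} gives $g(t_i)\geq t_{i+1}$. By Lemma \ref{ivt}, $g^3(s')\geq s'+2\pi$ for some $s'$. Between $s$ and $s'$ there is a point $s''$ with $g^3(s'')=s''+2\pi$. Its orbit is an inscribed triangle. By (\ref{defg}), each side of this triangle either equals $3/2$, or is shorter and passes through the origin. Lemma \ref{origin} excludes the second possibility. We have found an inscribed equilateral triangle with side $3/2$, contrary to our assumption.
\proofend

\section{Symmetric discs: the octagon is extremal} \label{sym}

In this section $K$ is symmetric. We shall use the identities
$$
(\rho-1)^2=\rho(2-\rho)=\frac12,\qquad \frac1\rho=2-\sqrt 2,\qquad \rho(\sqrt 2-1)=\frac{1}{\sqrt 2}.
$$
The next two lemmas are needed only for the case of equality.

\begin{lemma} \label{inside}
Let $K$ contain an equilateral triangle $abc$ with side $\rho$ such that $c$ is an interior point of $K$. Then $\alpha(K)>\rho$.
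\end{lemma}

\proof Translate the triangle by $-\eps(a+b)$, where $\eps>0$ is small. The point $a$ goes to $(1-2\eps)a+\eps(a-b)$, whose norm is at most $1-(2-\rho)\eps<1$. The same holds for $b$, and $c$ remains interior. Now the triangle can be enlarged inside $K$.
\proofend

\begin{lemma} \label{cut}
Let $K$ be a proper subset of a regular octagon $O$ centered at the origin. Suppose that $K$ contains four alternate vertices of $O$, and at least the fraction $1/\sqrt 2$ of every side of $O$. Then $\alpha(K)>\rho$.
\end{lemma}

\proof Let $O=\{|x|\leq 1,\ |y|\leq 1,\ |x|+|y|\leq\sqrt 2\}$ and $\tau=\sqrt 2-1$. The sides of $O$ have Euclidean length $2\tau$, and each loses at most one end piece when intersected with $K$. Let $e$ be the greatest Euclidean length of a lost piece. Then
$$
0<e\leq 2\tau\left(1-\frac{1}{\sqrt 2}\right)=\frac{\tau}{\rho}.
$$
After a symmetry of $O$, the line $x=1$ meets $K$ in the segment $-\tau\leq y\leq \tau-e$. Choose $\beta$ with $e<\beta<\rho e$, so that $\beta<\tau$, and let
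$$
a=\left(-\frac{1}{\sqrt 2}+\delta,\ -\frac{1}{\sqrt 2}-\delta\right),\qquad b=(1,-\beta),\qquad c=(e-\tau,1),
$$
where $\delta>0$ is small. The point $b$ lies in $K$. So do $a$ and $c$, since each lies on a side of $O$ at Euclidean distance at least $e$ from both of its ends.

We check that the three differences lie outside $\rho K$. The vector $c-a$ has $y=\rho+\delta$. The vector $b-c$ has
$$
|x|+|y|=2+\tau+\beta-e>1+\sqrt 2=\sqrt 2\,\rho.
$$
Thus these two vectors are not even in $\rho O$. Finally, for $\delta=0$ one has $b-a=\rho\,(1,\ \tau-\beta/\rho)$, and this is outside $\rho K$ because $\beta/\rho<e$. It stays outside for small $\delta$.
\proofend

\begin{theorem} \label{octagon}
Every symmetric unit disc $K$ has an inscribed equilateral triangle with side
$$
\alpha(K)\geq 1+\frac{1}{\sqrt 2}.
$$
Equality holds if and only if $K$ is an affinely regular octagon.
\end{theorem}

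\proof In view of Proposition \ref{symclose}, we only need to estimate $\alpha(K)$. Use the coordinates of Theorem \ref{dodec}. The vectors $(1,0)$ and $(\pm 1/2,h)$ have norm 1, so the triangle with vertices $(\pm\rho/2,0)$ and $(0,\rho h)$ is equilateral with side $\rho$.

If $\rho h\leq 1$, this triangle lies in $K$ and its first two vertices are interior points. Then $\alpha(K)>\rho$ by Lemma \ref{inside}.

Otherwise, set $\eta=\rho h-1>0$ and move the triangle down by $\eta$. Its vertices become
\begin{equation} \label{tri}
(0,1),\qquad (\rho/2,-\eta),\qquad (-\rho/2,-\eta).
\end{equation}
Since $h^2\leq hk\leq 3/4$ and $\rho<\sqrt 3$, we have $\eta<1/2$. The disc $K$ contains the hexagon with vertices $(\pm1,0)$, $(\pm k,\pm 1/2)$, which meets the line $y=-\eta$ in the segment $|x|\leq 1-2(1-k)\eta$. Put
$$
h_0=\frac{\rho+1}{2\rho}=\frac32-\frac{1}{\sqrt 2}.
$$
Completing the square,
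$$
(1-h)(\rho h-1)=\frac{(\rho-1)^2}{4\rho}-\rho(h-h_0)^2=\frac{2-\rho}{4}-\rho(h-h_0)^2,
$$
and therefore
\begin{equation} \label{square}
1-2(1-k)\eta=\frac{\rho}{2}+2\rho(h-h_0)^2+2(k-h)\eta\ \geq\ \frac{\rho}{2}.
\end{equation}
So the triangle (\ref{tri}) lies in $K$, and $\alpha(K)\geq\rho$.

By Example \ref{sharp} and the linear invariance of $\alpha$, equality holds for affinely regular octagons. Conversely, let $\alpha(K)=\rho$. Then $\rho h>1$, and by Lemma \ref{inside} both points $(\pm\rho/2,-\eta)$ are on $\partial K$. If the inequality (\ref{square}) were strict, they would be interior to the hexagon. Hence $h=k=h_0$.

It follows that the segments from $(1,0)$ to $(h_0,-1/2)$ and from $(-1,0)$ to $(-h_0,-1/2)$ each have a point of $\partial K$ in their relative interior. So they lie on $\partial K$, and so do the opposite segments. Since $h=k$, we may repeat the argument with the coordinates interchanged, which gives four more segments on $\partial K$. The lines of these eight segments support $K$. As $2(1-h_0)=\sqrt 2-1$, they bound the regular octagon
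$$
|x|+(\sqrt 2-1)|y|\leq 1,\qquad (\sqrt 2-1)|x|+|y|\leq 1,
$$
with vertices $(\pm1,0)$, $(0,\pm1)$, $(\pm1/\sqrt 2,\pm1/\sqrt 2)$. Each of our segments starts at one of the first four vertices and covers the fraction $1/\sqrt 2$ of a side. By Lemma \ref{cut}, $K$ is the whole octagon.
\proofend

\begin{remark}
{\rm By (\ref{pack}), Theorem \ref{octagon} can be restated as follows. Three non-overlapping translates of a symmetric convex disc $K$ always fit into $(5-2\sqrt 2)K$, and they fit into a smaller homothet unless $K$ is an affinely regular octagon.}
\end{remark}

\section{Arbitrary unit discs: the constant $3/2$} \label{gen}

We now drop the symmetry. Once linear coordinates are chosen, we describe the horizontal chord of $K$ at height $y$ by the inequalities
$$
-l(y)\leq x\leq r(y).
$$
The functions $l$ and $r$ are concave and continuous on the projection of $K$ to the $y$-axis, and $l(0),r(0)>0$.

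\begin{proposition} \label{far}
Every unit disc contains a triple whose sides are at least $3/2$.
\end{proposition}

\proof The number $\max_K\varphi+\min_K\varphi$ is a continuous odd function of a linear functional $\varphi$, so it vanishes for some $\varphi\neq 0$. Hence we can choose the coordinate $y$ so that its range on $K$ is $[-1,1]$. Then
\begin{equation} \label{height}
\|(x,y)\|\geq |y|.
\end{equation}
Pick a point of $K$ on each of the lines $y=\pm1$, and choose the coordinate $x$ so that these points are $(x_0,\pm1)$. For $\nu=\pm1$, write $l_\nu=l(\nu/2)$ and $r_\nu=r(\nu/2)$. Also write $l_0=l(0)$ and $r_0=r(0)$.

Suppose first that $l_\nu+r_\nu\geq \frac32\min\{l_0,r_0\}$ for some $\nu=\pm1$. Then the chord at height $\nu/2$, with one of its two orientations, has length at least $3/2$. Add the point $(x_0,-\nu)$ as the third vertex. The other two sides are at least $3/2$ by (\ref{height}), and we are done.

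It remains to consider the case
\begin{equation} \label{thin}
l_\nu+r_\nu<\frac32\min\{l_0,r_0\},\qquad \nu=\pm1.
\end{equation}
Introduce the points
$$
R=(r_0,0),\qquad P_\nu=(-l(3\nu/4),\ 3\nu/4),
$$
and the numbers $p_\nu=r_0+l(3\nu/4)$, $q_\nu=l_0+r(3\nu/4)$. By concavity,
\begin{equation} \label{conc}
r_\nu\geq\frac{r_0+x_0}{2},\qquad p_\nu\geq r_0+\frac{l_\nu-x_0}{2},\qquad q_\nu\geq l_0+\frac{r_\nu+x_0}{2}.
\end{equation}
The first of these inequalities and (\ref{thin}) give $l_\nu<r_0-x_0/2$, and then the second gives $p_\nu>\frac32 l_\nu$. So the point $\frac23(P_\nu-R)=(-\frac23p_\nu,\ \nu/2)$ is outside $K$, that is, $|RP_\nu|>3/2$ for both values of $\nu$. Also, $|P_{-\nu}P_\nu|\geq 3/2$ by (\ref{height}). Since $\frac23(R-P_\nu)=(\frac23p_\nu,\ -\nu/2)$, the triple $RP_{-\nu}P_\nu$ is as required provided that
\begin{equation} \label{right}
p_\nu\geq\frac32\, r_{-\nu}.
\end{equation}
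The same construction, with the sign of $x$ reversed, succeeds provided that
\begin{equation} \label{left}
q_\nu\geq\frac32\, l_{-\nu}.
\end{equation}

Let $W=l_1+r_1+l_{-1}+r_{-1}>0$. By (\ref{thin}), $l_0+r_0>\frac23W$. Hence, by (\ref{conc}),
$$
p_1+p_{-1}+q_1+q_{-1}\geq 2(l_0+r_0)+\frac W2>\frac{11}{6}W>\frac32W.
$$
So at least one of the four inequalities (\ref{right}), (\ref{left}) holds.
\proofend

When $K$ is not symmetric, a limit of equilateral triangles may be a collinear triple. The following lemma takes care of this possibility.

\begin{lemma} \label{flat}
If $K$ has an inscribed collinear equilateral triple with side $\lambda\geq 3/2$, then it has an inscribed equilateral triangle with side at least $3/2$.
\end{lemma}

\proof The three points lie on an edge of $K$, that is, on a maximal segment of $\partial K$. Rename them cyclically so that $b$ is between $a$ and $c$. Then $b-a=c-b=\lambda u$ with $u\in\partial K$, and $-2u\in\partial K$ because $|ca|=\lambda$.

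Choose linear coordinates so that $u=(1,0)$ and the left end of the edge is $(-2,-1)$. Its right end is then $(E-2,-1)$ with $E\geq 2\lambda\geq 3$. We have $l(-1)=l(0)=2$ and $r(-1)\geq r(0)=1$. By concavity,
\begin{equation} \label{bounds}
l(y)\geq 2\ \ {\rm and}\ \ r(y)\geq 1\quad {\rm for}\ -1\leq y\leq 0,\qquad l(y)\leq 2\quad {\rm for}\ y\geq 0.
\end{equation}

Let $\eps>0$ be small. The function $\eta\mapsto r(-\eps)+r(\eta)-l(\eps-\eta)$ is non-negative at $\eta=0$ by (\ref{bounds}), and it is non-positive at $\eta=\eps$ by the concavity of $r$. Let $\eta\in[0,\eps]$ be a zero of this function. Then the vectors
$$
u_1=(r(-\eps),-\eps),\qquad u_2=(r(\eta),\eta),\qquad u_3=(-l(\eps-\eta),\ \eps-\eta)
$$
lie on $\partial K$ and add up to zero, and $[u_1,u_2]>0$.

Next, there is $\mu\in[3/2,E]$ such that
\begin{equation} \label{scale}
\mu\, l(\eps-\eta)=l(-1+\mu\eps)+r(-1+\mu\eta).
\end{equation}
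Indeed, for $\mu=3/2$ the left hand side is at most 3 and the right hand side is at least 3, by (\ref{bounds}). For $\mu=E$ the two sides tend to $2E$ and $E$, respectively, as $\eps\to0$. Set
$$
a'=(-l(-1+\mu\eps),\ -1+\mu\eps),\qquad b'=a'+\mu u_1,\qquad c'=b'+\mu u_2=a'-\mu u_3.
$$
This is an equilateral triangle with side $\mu$. The point $a'$ is on $\partial K$, and by (\ref{scale}) so is $c'=(r(-1+\mu\eta),\ -1+\mu\eta)$. The point $b'$ is on the line $y=-1$. As $\eps\to 0$, equation (\ref{scale}) forces $\mu\to E/2$, so $b'$ tends to the midpoint of the edge. Hence $b'\in\partial K$ for small $\eps$.
\proofend

\begin{theorem} \label{gauge}
The unit disc of every Minkowski plane, symmetric or not, has an inscribed equilateral triangle with side at least $3/2$. The constant $3/2$ is best possible.
\end{theorem}

\proof For a strictly convex disc, combine Propositions \ref{far} and \ref{genclose}. Approximate an arbitrary disc by strictly convex ones and take a convergent subsequence of the resulting triangles. The limit is an inscribed equilateral triple with side at least $3/2$. If it is collinear, apply Lemma \ref{flat}. The last assertion follows from Example \ref{sharp}.
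\proofend

\begin{thebibliography}{99}

\bibitem{ALM} Ll. Alsed\`a, J. Llibre, M. Misiurewicz. {\it Combinatorial dynamics and entropy in dimension one.} 2nd ed., World Scientific, 2000.

\bibitem{BFT} A. Bezdek, F. Fodor, I. Talata. {\it Applications of inscribed affine regular polygons in convex disks.} Proc. Internat. Sci. Conf. on Mathematics, Vol. II, \v{Z}ilina, 1998.

\bibitem{DLR} P. G. Doyle, J. C. Lagarias, D. Randall. {\it Self-packing of centrally symmetric convex bodies in $\R^2$.} Discrete Comput. Geom. {\bf 8} (1992), 171--189.

\bibitem{FL} E. Fabi\'nska, M. Lassak. {\it Large equilateral triangles inscribed in the unit disk of a Minkowski plane.} Beitr\"age Algebra Geom. {\bf 45} (2004), 517--525.

\bibitem{Lan} Z. L\'angi. {\it Relative distance of boundary points of a convex body and touching by homothetical copies.} Geombinatorics {\bf 12} (2003).

\bibitem{Las} M. Lassak. {\it On five points in a plane convex body pairwise in at least unit relative distances.} Intuitive geometry, Colloq. Math. Soc. J\'anos Bolyai {\bf 63}, North-Holland, 1994, 245--247.

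\bibitem{MSW} H. Martini, K. J. Swanepoel, G. Wei{\ss}. {\it The geometry of Minkowski spaces -- a survey. Part I.} Expo. Math. {\bf 19} (2001), 97--142.

\bibitem{Mat} J. Matou\v{s}ek. {\it Using the Borsuk--Ulam theorem.} Springer, 2003.

\bibitem{NE} {\it Norm-equilateral polygons in Minkowski planes.} Preprint, arXiv:2612.49966.

\bibitem{Sw} K. J. Swanepoel. {\it Combinatorial distance geometry in normed spaces.} arXiv:1702.00066.

\end{thebibliography}

\end{document}
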